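\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}
\title{Mean-Field Langevin Dynamics Learns a Single Index\\ from Linearly Many Samples in Dimension-Free Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equilibrium of spherical mean-field Langevin dynamics estimates a Gaussian single-index model from a nearly linear number of samples, whatever the information exponent $k$. The known convergence times are exponential, and polynomial-time guarantees for Langevin training use about $d^{k/2}$ samples or more. We prove that for every $k\ge3$ and a generic activation, the dynamics with linearly increasing inverse temperature learns from $N=\alpha d$ samples in a time independent of $d$. For large $\alpha$, the risk drops abruptly at a time of order $\alpha^{(k-2)/(2k-3)}$, with an explicit constant, and reaches $O(d/N)$ at time $O(\alpha)$. The driving force is the second-order response of the neurons to the sampling noise, which couples them to the squared labels. With two indices the situation changes: we give a model whose risk stays bounded below until time $e^{c/\lambda}$ at temperature $\lambda$. This disproves a conjecture of Shang, Wakayama, Lecu\'e and Suzuki.
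\end{abstract}

\tableofcontents

\section{Introduction}

Mean-field Langevin dynamics (MFLD), the infinite-width limit of noisy gradient descent, is one of the few training models in which \emph{feature learning} can be proved. Shang, Wakayama, Lecu\'e and Suzuki \cite{SWLS} showed that its equilibrium finds the hidden direction of a Gaussian single-index model and predicts at rate $d/N$, up to a logarithm. The information exponent affects only their constants. Their bound on the time needed to reach this equilibrium, however, is exponential in $N$. They leave the finite-time behavior open and conjecture a polynomial bound. This raises two questions:
\begin{enumerate}
\item \emph{Can training match its equilibrium in a reasonable time, without more data?}
\item \emph{What moves the neurons while the population gradient is still negligible?}
\end{enumerate}

Let $X\sim\mathcal N(0,I_d)$ and $Y=f^\star(X)+\xi$, where $\xi$ is centered, independent of $X$, and bounded by $B_\xi$. We observe $N$ independent copies of $(X,Y)$, and write $P_N$ and $P$ for the empirical and population means.

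\subsection{Spherical Mean-Field Langevin Dynamics}

Put $\sigma_w(x)=\sigma(\ip wx)$, and $f_\varphi=\int\sigma_w\,d\varphi(w)$ for a probability measure $\varphi$ on the sphere $S^{d-1}$. Given the data and a temperature schedule $\lambda_t\ge0$, a neuron starts from the uniform measure $\tau$ and solves
\begin{equation}\label{eq:mfld}
\begin{gathered}
dw_t=\big(\Pi_{w_t}g_t(w_t)-\Lambda_tw_t\big)dt+\sqrt{2\lambda_t}\,\Pi_{w_t}dB_t,\\
g_t(w)=P_N\big[(Y-f_t(X))\,\sigma'(\ip wX)X\big].
\end{gathered}
\end{equation}
Here $\Pi_w=I-ww^\top$, $\Lambda_t=(d-1)\lambda_t$, $\varphi_t$ is the law of $w_t$, and $f_t=f_{\varphi_t}$. At constant temperature this is the Wasserstein gradient flow of
\[
\tfrac12P_N(Y-f_\varphi)^2+\lambda\Ent(\varphi),\qquad \Ent(\varphi)=\int\log\frac{d\varphi}{d\tau}\,d\varphi .
\]
It is the dynamics of \cite{SWLS}, with time and temperature rescaled by a factor $2$. Its risk is $\cR_t=\|f_t-f^\star\|_{L^2}^2$.

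All our targets are themselves of the form $f_\varphi$. Adding a constant to $\sigma$ therefore changes neither the dynamics nor the risk, and we assume $\E\sigma(G)=0$ for $G\sim\mathcal N(0,1)$.

\subsection{Our contributions}
\begin{enumerate}
\item \textit{Linear sample size and dimension-free time.} For a generic activation of any information exponent $k\ge3$, MFLD reaches risk $O(d/N)$ at time $O(N/d)$ in the proportional regime (Theorem~\ref{thm:main}). The numbers of neurons and of gradient steps can be taken independent of $d$ (Corollary~\ref{cor:finite}).
\item \textit{The mechanism and its sharp time scale.} Sampling noise exerts a systematic force along $\E[Y^2X]$. We compute this force (Proposition~\ref{prop:response}) and deduce the moment at which learning occurs.
\item \textit{Exponential trapping with two indices.} There is a two-index model on which MFLD fails for a time exponential in $1/\lambda$, and forever if $\lambda=0$ (Theorem~\ref{thm:trap}).
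\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{sec:results} states the results and compares them with earlier work. Section~\ref{sec:outlook} describes what remains open. The proofs are in the appendices.

\paragraph{Notation.} We write $|\cdot|$ for the Euclidean norm, and $C_b^4$ for the functions that are bounded together with their first four derivatives. The normalized Hermite coefficients are $b_j=\E[\sigma(G)\mathrm{He}_j(G)]/\sqrt{j!}$. For unit vectors $w,w'$,
\[
\ip{\sigma_w}{\sigma_{w'}}_{L^2}=K(\ip w{w'}),\qquad K(q)=\sum_{j\ge1}b_j^2q^j .
\]
The information exponent is $k=\min\{j:b_j\ne0\}$.

\section{Finite-Time Feature Learning in Gaussian Index Models}\label{sec:results}

\subsection{The information exponent and the reuse of data}

Three lines of work bear on the first question.
\begin{enumerate}
\item \textit{Convergence of MFLD.} The global theory \cite{NWS,Chizat} rests on log-Sobolev constants that are exponentially small in $1/\lambda$. The resulting learning guarantees \cite{SWON,MWE,SWLS} use few samples and exponential time. The faster rates of \cite{WMC,WC} hold near equilibrium.
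\item \textit{Polynomial-time guarantees.} For $k\ge3$, online SGD needs about $d^{k-1}$ samples \cite{BGJ21}, and an analogous threshold arises for Langevin dynamics in tensor PCA \cite{BGJ20}. Smoothing the loss lowers the requirement to about $d^{k/2}$ \cite{DNGL}. Wei, Damian and Lee \cite{WDL} recently reached this exponent by averaging the iterates of Langevin dynamics.
\item \textit{Reusing data.} Dandi et al.\ \cite{Dandi} discovered that two gradient steps on the same batch act on nonlinear functions of the labels. This can give weak recovery from $O(d)$ samples. Lee et al.\ \cite{LOSW} and Arnaboldi et al.\ \cite{Arn} designed versions of SGD that use each sample twice and need $d\,\mathrm{polylog}\,d$ samples.
\end{enumerate}
The idea that reuse transforms the labels is due to the third line. We show that it operates in the unmodified dynamics \eqref{eq:mfld}, and that it is strong enough to carry training to the optimal rate.

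\subsection{The $d/N$ rate in dimension-free time}

\begin{Assumption}[Single-index model]\label{ass:single}
The target is $f^\star=\sigma_e$ for some $e\in S^{d-1}$. The activation $\sigma\in C_b^4$ has information exponent $3\le k<\infty$, and
\[
\kappa:=\E[G\sigma(G)^2]=2\sum_{j\ge1}\sqrt{j+1}\,b_jb_{j+1}\neq0 .
\]
\end{Assumption}

The last condition is open and dense among the activations with a given information exponent. It says that $\E[Y^2X]=\kappa e$ is nonzero, so the model has generative exponent one in the sense of \cite{DPLB}. An estimator designed to square the labels would succeed. The dynamics \eqref{eq:mfld} is given no such instruction.

We let the inverse temperature grow linearly:
\begin{equation}\label{eq:schedule}
\Lambda_t=1/\beta_t,\qquad\beta_t=\beta_0+\delta t,\qquad\beta_0\ge1,\quad\delta>0 .
\end{equation}
Define
\begin{equation}\label{eq:a}
a=\kappa\sum_{j\ge1}\frac{j\sqrt{j+1}}{j+\delta}\,b_jb_{j+1},\qquad\nu=\frac{k-2}{2k-3}.
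\end{equation}
Since $a\to\kappa^2/2$ as $\delta\to0$, we have $a>0$ for every sufficiently small $\delta$. When $a>0$, the solution of
\begin{equation}\label{eq:ode}
\delta y'=-\frac ys+as+kb_k^2\,y^{k-1},\qquad y(0)=0,
\end{equation}
blows up at a finite time $s_\star$. The following theorem is proved in Appendix~\ref{app:main}.

\begin{Theorem}\label{thm:main}
Grant Assumption~\ref{ass:single}, and use the schedule \eqref{eq:schedule} with $a>0$. There is a constant $C=C(\sigma,B_\xi,\beta_0,\delta)$ with the following property. For any $0<s_-<s_\star<s_+$ there is $\alpha_0$ such that, for every fixed $\alpha\ge\alpha_0$ and $T<\infty$, and with $N=\lceil\alpha d\rceil$, the following hold for all $t\le T$ with probability tending to one as $d\to\infty$.
\begin{enumerate}
\item If $\beta_t\le s_-\alpha^\nu$, then $\cR_t\ge\|f^\star\|_{L^2}^2-\alpha^{-1/2}$.
\item If $\beta_t\ge s_+\alpha^\nu$, then
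\[
\cR_t\le C\Big(\frac1{\beta_t}+\frac dN\Big),\qquad
\int|w-e|^2\,d\varphi_t(w)\le C\Big(\frac1{\beta_t}+\frac dN\Big)^{1/2}.
\]
\end{enumerate}
In particular, $\cR_t\le 2Cd/N$ at time $t=\alpha/\delta$.
\end{Theorem}

Three comments are in order.
\begin{enumerate}
\item At time $\alpha/\delta$ the temperature is of order $1/N$, the value recommended in \cite{SWLS}. The network then has the prediction rate and the single-spike concentration that are proved there for the equilibrium, without the logarithm.
\item The transition is sharp: for large $\alpha$, the risk falls from its initial value to nearly zero at $t\approx s_\star\alpha^\nu/\delta$. The exponent $\nu$ equals $1/3$ for $k=3$ and is always less than $1/2$.
\item To our knowledge, this is the first polynomial-time guarantee for Langevin training from a random start with $O(d)$ samples and $k\ge3$.
\end{enumerate}

The theorem transfers to an implementable algorithm. Take $n$ independent uniform neurons and a step size $h$. At step $l$, replace each neuron $w$ by the normalization of
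\[
w+h\,\Pi_wg(w)+\sqrt{2\lambda_{lh}h}\,G',
\]
where $G'$ is a fresh standard Gaussian vector and $g$ is computed as in \eqref{eq:mfld} from the current $n$-neuron network.

\begin{Corollary}\label{cor:finite}
In the setting of Theorem~\ref{thm:main}, let $\varepsilon>0$. There are $\alpha$, $n$, $h$ and a number of steps, all independent of $d$, for which this algorithm on $\lceil\alpha d\rceil$ samples has expected risk at most $\varepsilon$ for all large $d$.
\end{Corollary}

\subsection{How sampling noise reveals the index}

This subsection is heuristic and is not used in the proofs. A neuron with overlap $m=\ip we$ initially has Gibbs weight $\exp(P_N[Y\sigma_w]/\lambda)$. Average this weight over the data and expand its logarithm to second order. Including the entropy of the sphere, the exponent is approximately
\[
\frac{K(m)}\lambda+\frac{\E[Y^2\sigma_w(X)^2]}{2\lambda^2N}-\frac{dm^2}2 .
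\]
The first term is of order $m^k$. The second is a constant plus $\kappa^2m/(2\lambda^2N)$ plus higher-order terms, so it is \emph{linear} in $m$ for every $k$. Correspondingly, we will show that near the equator
\begin{equation}\label{eq:effective}
\dot m\approx-\Lambda m+kb_k^2m^{k-1}+\frac a{\alpha\Lambda}.
\end{equation}
The last term holds the overlap at a level of order $1/(\alpha\Lambda^2)$. The population gradient takes over once $m^{k-2}\asymp\Lambda$, which happens at $\Lambda\asymp\alpha^{-\nu}$. Rescaling \eqref{eq:effective} at this temperature gives \eqref{eq:ode}.

\subsection{A two-index model with exponential trapping}

The next theorem, proved in Appendix~\ref{app:trap}, shows that fast learning does not extend to all multi-index models.

\begin{Theorem}\label{thm:trap}
There are $\sigma\in C_b^4$ with $b_1b_2\ne0$, and constants $c,C>0$ depending only on $B_\xi$, such that the following holds for $f^\star=\frac34\sigma_e+\frac14\sigma_{-e}$. Let $d\ge C$ and $N\ge Cd$. With probability at least $1-Ce^{-cd}$, every nonincreasing $C^1$ schedule with $0\le\lambda_0\le c/d$ satisfies
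\[
\cR_t\ge c\qquad\text{for all }t\le e^{c/\lambda_0}.
\]
If $\lambda_0=0$, the bound holds for all $t$.
\end{Theorem}

\begin{enumerate}
\item This target satisfies the multi-index assumption of \cite{SWLS}, with the largest possible separation. Fix $d$ and a large $N$, and let a constant temperature $\lambda$ tend to zero. The minimal free energy tends to a limit no larger than $\frac12P_N\xi^2$. By Theorem~\ref{thm:trap} and \eqref{eq:lossdev} below, the free energy of $\varphi_t$ exceeds this value by a constant until time $e^{c/\lambda}$. Hence the factor $e^{-C/\lambda}$ in their convergence rate cannot be made polynomial, contrary to their conjecture.
\item The case $\lambda_0=0$ settles another question left open there: the noiseless spherical flow need not reach a minimizer. Spurious minima of finite teacher--student networks are well known \cite{SS}. Here the failure occurs at infinite width and from the uniform initialization.
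\end{enumerate}

\section{Summary and Outlook}\label{sec:outlook}

For a generic single-index model, Langevin training attains the statistical rate of its equilibrium in dimension-free time. It does so by responding to the sampling noise, an effect that is absent from the population dynamics. For several indices, a good equilibrium may take exponentially long to reach.

Theorem~\ref{thm:main} has three limitations. It excludes $\kappa=0$, and hence even and odd activations. It keeps $N/d$ fixed as $d\to\infty$, and the width in Corollary~\ref{cor:finite} is not shown to be polynomial in $1/\varepsilon$. Finally, the link is well specified and the output layer is fixed. It would be particularly interesting to know whether training the output layer removes traps like that of Theorem~\ref{thm:trap}.

\appendix

\section{Preliminaries}\label{app:prelim}

Constants $c,C$ depend only on $\sigma$ and $B_\xi$, and in Appendix~\ref{app:main} also on $\beta_0$ and $\delta$. Let $N\ge d$, $\eta=\sqrt{d/N}$ and $\G=P_N-P$. The operator $P$ integrates over a fresh sample and holds data-dependent quantities fixed. Expectations of functions of a neuron are conditional on the data, and $\|\cdot\|_2$ is the corresponding mean-square norm.

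\subsection{Uniform control of the sampling noise}

\begin{Lemma}\label{lem:unif}
Let $\omega=\omega(X,\xi)$ be a fixed function with $|\omega|\le1$, and let $\phi:\R^2\to\R$ be bounded and Lipschitz. With probability at least $1-Ce^{-d}$, for $j=0,1,2$,
\[
\sup\Big|\G\Big[\omega\,\phi(\ip wX,\ip{w'}X)\prod_{l\le j}\ip{v_l}X\Big]\Big|\le C_\phi\,\eta ,
\]
where $w,w',v_1,v_2$ range over the unit ball.
\end{Lemma}

\begin{proof}
By multilinearity we may restrict each $v_l$ to a $1/4$-net of size $9^d$, at the cost of a constant factor. Fix these vectors. The variable $W=\omega\prod_l\ip{v_l}X$ has bounded sub-exponential norm. Write $W=W'+W''$ with $W'=W1_{\{|W|\le1/\eta\}}$.

We have $P|W''|\le\eta PW^2\le C\eta$. By Bernstein's inequality, $P_N|W''|\le C\eta$ outside an event of probability $Ce^{-10d}$. This controls the contribution of $W''$.

For $W'$, use symmetrization and the vector contraction inequality \cite{Maurer}. With independent signs $\varsigma_i$, the expected supremum over $(w,w')$ is at most
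\[
C\,\E\Big|\frac1N\sum_i\varsigma_iW_i'X_i\Big|+\frac C{\sqrt N}\le C\eta .
\]
The class has bounded variance and envelope $C/\eta$. By Talagrand's inequality \cite{Bousquet}, the supremum exceeds its mean by at most $C(\sqrt{d/N}+\eta^{-1}d/N)\le C\eta$, outside an event of probability $e^{-10d}$. A union bound over the nets concludes.
\end{proof}

Let $\mathcal E$ be the event on which the data matrix has operator norm at most $3\sqrt N$ and Lemma~\ref{lem:unif} holds for the following choices: $\omega$ is $1$ or $Y/\|Y\|_\infty$, and $\phi$ is a derivative of $\sigma$ of order at most three or a product of two such derivatives. Then $\mathbb P(\mathcal E)\ge1-Ce^{-cd}$.

On $\mathcal E$, the field $g_t$ is bounded by $C$ and $C$-Lipschitz on the unit ball. Its fluctuation is
\[
\zeta_t(w)=\G\big[(Y-f_t(X))\,\sigma'(\ip wX)X\big].
\]
Since $f_t$ and $f^\star$ are mixtures of neurons, the following hold on $\mathcal E$, for $w,w'$ in the unit ball and every $\varphi$:
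\begin{gather}
|\zeta_t(w)|\le C_0\eta,\qquad|\zeta_t(w)-\zeta_t(w')|\le C_0\eta|w-w'|,\label{eq:zeta}\\
\big|P_N(Y-f_\varphi)^2-P_N\xi^2-\|f_\varphi-f^\star\|_{L^2}^2\big|\le C\eta .\label{eq:lossdev}
\end{gather}

\subsection{The equation of the mean neuron}

In both theorems, $\ip{f^\star}{\sigma_w}_{L^2}=J(\ip we)$ for a function $J\in C^3[-1,1]$. In Theorem~\ref{thm:main}, $J=K$. Define
\begin{gather*}
\bar w_t=\E w_t=m_te+v_t\quad(v_t\perp e),\qquad Q_t=|\bar w_t|^2,\qquad u(s,t)=\int_s^t\Lambda_r\,dr,\\
p_t=J'(m_t)e-K'(Q_t)\bar w_t,\qquad Z_t=\E\big[\Pi_{w_t}\zeta_t(w_t)\big].
\end{gather*}
Thus $p_t$ is the population force and $Z_t$ is the mean force exerted by the sampling noise.

Realize $w_0$ as $x_0^0/|x_0^0|$ with $x_0^0\sim\mathcal N(0,I_d/(d-1))$. Using the Brownian motion of \eqref{eq:mfld}, let
\[
dx_t^0=-\Lambda_tx_t^0\,dt+\sqrt{2\lambda_t}\,dB_t,\qquad w_t^0=x_t^0/|x_t^0| .
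\]
This \emph{free neuron} is independent of the data and is uniform at each time. The coordinates of $x_s^0$ and $x_t^0$ have correlation $e^{-u(s,t)}$.

\begin{Lemma}\label{lem:mean}
Suppose $\Lambda_t\le1$, and work on $\mathcal E$. Let $O_T$ denote terms of size at most $C_Td^{-1/2}$ for $t\le T$, in $\|\cdot\|_2$ if they are random. Then $\mathrm{Cov}(w_t)\preceq(C_T/d)I_d$, and
\begin{align}
\cR_t&=\|f^\star\|_{L^2}^2-2J(m_t)+K(Q_t)+O_T,\label{eq:risk}\\
\Pi_{w_t}g_t(w_t)&=\Pi_{w_t}\big(\zeta_t(w_t)+p_t\big)+O_T,\label{eq:force}\\
w_t-w_t^0&=\int_0^te^{-u(s,t)}\,\Pi_{w_s}g_s(w_s)\,ds+O_T,\label{eq:couple}\\
\dot m&=-\Lambda m+(1-m^2)J'(m)-m(1-Q)K'(Q)+\ip eZ+O_T,\label{eq:m}\\
\dot v&=-\big(\Lambda+mJ'(m)+(1-Q)K'(Q)\big)v+\Pi_eZ+O_T.\label{eq:v}
\end{align}
\end{Lemma}

\begin{proof}
The noise terms of $w$ and $x^0$ differ by $\sqrt{2\lambda_t}\,w_tw_t^\top dB_t$, whose quadratic variation has trace $2\lambda_t\,dt\le2dt/(d-1)$. Also $\|w_t^0-x_t^0\|_2\le Cd^{-1/2}$. Variation of constants gives \eqref{eq:couple}.

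Extend $w\mapsto\Pi_wg_t(w)$ from the unit ball to a bounded $C$-Lipschitz field $H_t$ on $\R^d$, by composing with the projection onto the ball. Let
\[
dx_t=(H_t(x_t)-\Lambda_tx_t)\,dt+\sqrt{2\lambda_t}\,dB_t,\qquad x_0=x_0^0 .
\]
Gronwall's lemma gives $x_t-w_t=O_T$. It also shows that shifting the standard Gaussian input $(\sqrt{d-1}\,x_0^0,B)$ by a Cameron--Martin vector of norm one moves $x_t$ by at most $C_Td^{-1/2}$. The Gaussian Poincar\'e inequality now gives the covariance bound.

It follows that $\ip{w_t}e=m_t+O_T$, and that $\ip{w_t}{w_t'}=Q_t+O_T$ for an independent copy $w_t'$. This proves \eqref{eq:risk}. It also proves \eqref{eq:force}, because for unit $w$,
\[
\Pi_w\big(g_t(w)-\zeta_t(w)\big)=\Pi_w\Big(J'(\ip we)e-\int K'(\ip w{w'})\,w'\,d\varphi_t(w')\Big).
\]
Finally, take expectations in \eqref{eq:mfld} and use $\E\Pi_{w_t}=I-\bar w_t\bar w_t^\top-\mathrm{Cov}(w_t)$. The components along $e$ and $e^\perp$ are \eqref{eq:m} and \eqref{eq:v}.
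\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We fix $\alpha$ and work on $\mathcal E$. We may enlarge $T$ so that it exceeds all the times considered below. The symbol $o(1)$ denotes a quantity tending to zero in probability as $d\to\infty$, uniformly in $t\le T$. Up to such terms, $\eta=\alpha^{-1/2}$. Put $\theta=\alpha^\nu$ and $\epsilon=\alpha^{-1/(4k-6)}$, so that
\begin{equation}\label{eq:scales}
\eta=\epsilon^{2k-3},\qquad\theta^{-1}=\epsilon^{2k-4},\qquad\eta\theta=\epsilon .
\end{equation}

\subsection{The force exerted by the sampling noise}

Let
\[
D_t=\int_0^te^{-u(s,t)}\big(C_0\eta+|p_s|\big)\,ds .
\]
By \eqref{eq:zeta}, \eqref{eq:force} and \eqref{eq:couple},
\begin{equation}\label{eq:D}
|\bar w_t|\le\|w_t-w_t^0\|_2\le D_t+o(1).
\end{equation}
Since $\Lambda$ decreases, $\int_0^te^{-u(s,t)}ds\le\beta_t$.

For $l=0,1$, let $\bar\sigma_l(x)=\int\sigma^{(l)}(\ip wx)\,d\tau(w)$. Since $\E\sigma(G)=\E\sigma'(G)=0$ and $|X|^2/d\to1$, we have
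\begin{equation}\label{eq:avg}
P\bar\sigma_l^2+P_N\bar\sigma_l^2=o(1).
\end{equation}
By Cauchy--Schwarz, any term below in which a factor $\sigma$ or $\sigma'$ is averaged over a free neuron is therefore $o(1)$.

\begin{Lemma}\label{lem:crude}
For all $t\le T$,
\[
|\ip e{Z_t}|\le C\eta D_t+o(1)\qquad\text{and}\qquad|\ip e{Z_t}|\le C\eta\,(1-m_t+|v_t|).
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:zeta} and the covariance bound,
\begin{equation}\label{eq:Ze}
\ip e{Z_t}=\E\ip e{\zeta_t(w_t)}+O(\eta|m_t|)+o(1).
\end{equation}
By \eqref{eq:avg}, $\E\ip e{\zeta_t(w_t^0)}=o(1)$. The first bound now follows from \eqref{eq:zeta} and \eqref{eq:D}.

For the second, write $\Pi_we=(e-w)+(1-\ip we)w$. The last term contributes $O(\eta(1-m_t))$. Moreover,
\[
\E\ip{e-w_t}{\zeta_t(w_t)}=\ip{e-\bar w_t}{\zeta_t(e)}+O\big(\eta\,\E|e-w_t|^2\big).
\]
It remains to note that $|e-\bar w_t|\le1-m_t+|v_t|$ and $\E|e-w_t|^2=2(1-m_t)$.
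\end{proof}

The key step identifies the leading term of $\ip e{Z_t}$ near the equator. Let $L=2\sqrt{\log\alpha}$.

\begin{Proposition}\label{prop:response}
Fix $M\ge1$, and let $\alpha$ be large enough that $M\epsilon\le1$. Suppose that $\beta_t\le s_\star\theta$, and that $|m_s|\le M\epsilon^2$ and $|p_s|\le M\eta\epsilon$ for all $s\le t$. Then
\[
\big|\ip e{Z_t}-a\eta^2\beta_t\big|\le C_ML\eta\epsilon^2+o(1).
\]
\end{Proposition}

\begin{proof}
The hypotheses give $D_s\le C\epsilon$ for $s\le t$. In this proof, $O(\cdot)$ may depend on $M$.

Let $z=\ip eX$, and let $z^L$ be $z$ clipped to $[-L,L]$. Then $(P_N+P)|z-z^L|\le C\alpha^{-2}+o(1)$. Define
\[
\Psi(w)=\G\big[z^LY\sigma'(\ip wX)\big],\qquad
\Gamma(w,w')=\G\big[z^L\sigma'(\ip wX)\,\sigma(\ip{w'}X)\big].
\]
Apply Lemma~\ref{lem:unif} with $\omega=z^LY/(L\|Y\|_\infty)$ and with $\omega=z^L/L$. With probability tending to one, the first and second derivatives of $\Psi$ and $\Gamma$ have norm at most $CL\eta$ on the unit ball. By \eqref{eq:Ze}, with $w_t'$ an independent copy of $w_t$,
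\begin{equation}\label{eq:split}
\ip e{Z_t}=\E\Psi(w_t)-\E\Gamma(w_t,w_t')+O(\eta\epsilon^2)+o(1).
\end{equation}

\emph{Step 1: the interaction term.} Couple each of the two neurons with its free version. The mixed derivative bound gives
\[
\big|\Gamma(w_t,w_t')-\Gamma(w_t^0,w_t')-\Gamma(w_t,w_t'^0)+\Gamma(w_t^0,w_t'^0)\big|\le CL\eta\,|w_t-w_t^0|\,|w_t'-w_t'^0| .
\]
The three terms containing a free neuron have mean $o(1)$ by \eqref{eq:avg}. Hence $\E\Gamma(w_t,w_t')=O(L\eta\epsilon^2)+o(1)$.

\emph{Step 2: linearization around the free neuron.} Let $\zeta^Y(w)=\G[Y\sigma'(\ip wX)X]$. We have
\[
\zeta^Y(w)-\zeta_s(w)=\E\,\G\big[\sigma(\ip{w_s'}X)\,\sigma'(\ip wX)X\big].
\]
Replacing $w_s'$ by its free version changes this by $O(\eta\epsilon)+o(1)$, by Lemma~\ref{lem:unif} and \eqref{eq:D}. After the replacement it is $o(1)$, by \eqref{eq:avg}. Both estimates are uniform in $w$. The map $w\mapsto\Pi_w\zeta^Y(w)$ is $C\eta$-Lipschitz, and $|p_s|\le M\eta\epsilon$. So \eqref{eq:force} yields
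\[
\big\|\Pi_{w_s}g_s(w_s)-\Pi_{w_s^0}\zeta^Y(w_s^0)\big\|_2=O(\eta\epsilon)+o(1).
\]
Expand $\Psi$ to first order at $w_t^0$ and insert \eqref{eq:couple}. We have $\E\Psi(w_t^0)=o(1)$. The Taylor remainder is $O(L\eta\epsilon^2)+o(1)$. The replacement of the force costs $O(L\eta\cdot\eta\epsilon\cdot\beta_t)=O(L\eta\epsilon^2)$. Therefore
\begin{equation}\label{eq:lin}
\E\Psi(w_t)=\int_0^te^{-u(s,t)}A(u(s,t))\,ds+O(L\eta\epsilon^2)+o(1),
\end{equation}
where
\[
A(u(s,t))=\E\big\langle\nabla\Psi(w_t^0),\,\Pi_{w_s^0}\zeta^Y(w_s^0)\big\rangle .
\]
This expectation depends on $(s,t)$ only through $u(s,t)$.

\emph{Step 3: the diagonal term.} Fix unit vectors $w,w'$. The vectors $\nabla\Psi(w')$ and $\zeta^Y(w)$ are the sample averages of the centered versions $\tilde U_i$, $\tilde V_i$ of
\[
U_i=z_i^LY_i\,\sigma''(\ip{w'}{X_i})X_i,\qquad V_i=Y_i\,\sigma'(\ip w{X_i})X_i .
\]
Their covariance matrices are bounded by $CL^2I_d$ and $CI_d$. Hence $N^{-2}\sum_{i\ne j}\ip{\tilde U_i}{\tilde V_j}$ has second moment at most $CL^2d/N^2$. The projection $\Pi_w$ changes the inner product by at most $CL/N$ in mean. The diagonal sum $N^{-2}\sum_i\ip{\tilde U_i}{\tilde V_i}$ has variance at most $CL^2d^2/N^3$, and its mean is
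\[
\frac dN\,P\big[z^LY^2\,\sigma'(\ip wX)\,\sigma''(\ip{w'}X)\big]+o(1).
\]
These estimates are uniform in $w,w'$.

The free pair is independent of the data. Its overlaps with $e$ tend to zero, and its mutual overlap tends to $e^{-u}$. Thus, in $L^1$ over the data and uniformly in $u$,
\[
e^{-u}A(u)=\eta^2P[z^LY^2]\,\rho(u)+e^{-u}o(1),
\]
where, for standard Gaussians $G,G_u$ with correlation $e^{-u}$,
\[
\rho(u)=e^{-u}\,\E[\sigma'(G)\sigma''(G_u)]=\sum_{j\ge1}j\sqrt{j+1}\,b_jb_{j+1}e^{-ju}.
\]
Since $\xi$ is centered and independent of $X$, we have $P[z^LY^2]=\kappa+O(\alpha^{-2})$.

\emph{Step 4: integration.} Change variables from $s$ to $u=u(s,t)=\delta^{-1}\log(\beta_t/\beta_s)$, so that $|ds|=\beta_te^{-\delta u}du$. The $e^{-u}o(1)$ terms integrate to $o(1)$, uniformly in $t\le T$. Since $|\rho(u)|\le Ce^{-u}$,
\[
\kappa\int_0^t\rho(u(s,t))\,ds=\kappa\beta_t\int_0^\infty\rho(u)e^{-\delta u}\,du+O(1)=a\beta_t+O(1).
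\]
Insert this in \eqref{eq:lin} and \eqref{eq:split}, and use $\eta^2\le\eta\epsilon^2$.
\end{proof}

\subsection{The three stages of learning}

The integral form of \eqref{eq:ode} is
\begin{equation}\label{eq:volterra}
y(s)=\frac1\delta\int_0^s(r/s)^{1/\delta}\big(ar+kb_k^2\,y(r)^{k-1}\big)\,dr .
\end{equation}
It has a unique maximal solution, and $y(s)\ge as^2/(1+2\delta)$. If this solution were global, we would have $\delta y'\ge\frac12kb_k^2y^{k-1}$ for large $s$. This forces blow-up, because $k\ge3$. So $s_\star<\infty$, and $y(s)\to+\infty$ as $s\uparrow s_\star$.

Let $R$ be a large constant, chosen below, and let $s_1$ be the first time at which $y=R$. We take $R$ so large that $s_1\ge\max(s_-,s_\star/2)$. Define $t_1$ by $\beta_{t_1}=s_1\theta$. The parameter $\alpha$ is taken large after $R$ has been fixed.

\paragraph{Stage 1: drift near the equator.}
Consider the times $t\le t_1$ before either $|m|$ exceeds $(R+1)\epsilon^2$ or $|p|$ exceeds $\eta$. At such times $D_t\le C\epsilon$, with $C$ independent of $R$. By \eqref{eq:D}, $Q_t\le C\epsilon^2+o(1)$. Hence
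\[
|p_t|\le C|m_t|^{k-1}+CQ_t^{k-1/2}\le C_R\,\epsilon^{2k-2}+o(1)=C_R\,\eta\epsilon+o(1).
\]
So the second stopping condition is never met, and Proposition~\ref{prop:response} applies.

Write $\beta_t=\theta s$ and $m_t=\epsilon^2y_\alpha(s)$, and divide \eqref{eq:m} by $\epsilon^{2k-2}$. By \eqref{eq:scales},
\[
\delta y_\alpha'=-\frac{y_\alpha}s+as+kb_k^2\,y_\alpha^{k-1}+O_R(L\epsilon)+o(1),\qquad y_\alpha(\beta_0/\theta)=0 .
\]
The kernel in \eqref{eq:volterra} is at most one, so Gronwall's lemma gives $|y_\alpha-y|\le C_RL\epsilon+o(1)$. As $L\epsilon\to0$ when $\alpha\to\infty$, the first stopping condition is not met either. We conclude that
\begin{equation}\label{eq:end1}
\sup_{t\le t_1}|m_t|\le(R+1)\epsilon^2,\qquad m_{t_1}\ge\tfrac R2\epsilon^2,\qquad D_{t_1}+|v_{t_1}|\le C\epsilon .
\end{equation}
By \eqref{eq:risk}, $\cR_t\ge K(1)-C_R\epsilon^{2k}-o(1)$ for $t\le t_1$. Since $\epsilon^{2k}=\epsilon^3\alpha^{-1/2}$, this proves item~1.

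\paragraph{Stage 2: the population gradient takes over.}
Consider $t\in[t_1,t_1+\theta]$, as long as $\epsilon^2\le m\le1/2$. The coefficient of $-v$ in \eqref{eq:v} is nonnegative and $|Z|\le C\eta$, so $|v_t|\le C\epsilon$. Hence $Q\le Cm$, and
\[
K'(Q)\le K'(m^2)+C\epsilon^2m^{k-2},\qquad|p|\le Cm^{k-1}.
\]
Using $1-Q\le1-m^2$ and $K'(m^2)\le K'(m)$, we obtain
\[
(1-m^2)K'(m)-m(1-Q)K'(Q)\ge\tfrac38K'(m)-C\epsilon^2m^{k-1}.
\]

Now take a time at which $m$ equals its maximum since $t_1$. In particular $m\ge\frac R2\epsilon^2$. Then $D_t\le C\epsilon+C\theta m^{k-1}$, and Lemma~\ref{lem:crude} with \eqref{eq:scales} gives
\[
\Lambda m+|\ip eZ|\le C\big(\epsilon^{2k-4}m+\epsilon^{2k-2}+\epsilon m^{k-1}\big)+o(1)
\le C\big(R^{-(k-2)}+\epsilon\big)m^{k-1}+o(1).
\]
For $R$ and then $\alpha$ large, \eqref{eq:m} gives $\dot m\ge cm^{k-1}$ at every such time. Therefore $m$ is increasing, and this inequality holds throughout. The overlap reaches $1/2$ at a time
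\[
t_2\le t_1+C(R\epsilon^2)^{-(k-2)}=t_1+CR^{-(k-2)}\theta .
\]
We fix $R$ so large that $t_2<t_1+\theta$ and $\beta_{t_2}\le\frac12(s_\star+s_+)\theta$.

\paragraph{Stage 3: convergence to the rate $d/N$.}
Let $r=1-m$. As long as $m\ge1/4$, equation \eqref{eq:v} gives
\[
|v_t|\le C\eta+C\epsilon\,e^{-c(t-t_2)}+o(1).
\]
Moreover,
\[
(1-m^2)K'(m)-m(1-Q)K'(Q)\ge(1-m^2)(1-m)K'(m)-C|v|^2\ge cr^2-C|v|^2 .
\]
Combine this with the second bound of Lemma~\ref{lem:crude} and Young's inequality:
\begin{equation}\label{eq:r}
\dot r\le-cr^2+C\big(\Lambda_t+\eta^2+|v_t|^2\big)+o(1).
\end{equation}
For large $\alpha$ the right side is negative at $r=1/2$. So $m\ge1/2$ on $[t_2,T]$, and these estimates hold on the whole interval.

An inequality $\dot r\le-cr^2+B^2$ on $[t',t]$ implies $r_t\le B/\sqrt c+1/(c(t-t'))$. Apply this with $t'=(t+t_2)/2$, for which $\Lambda_{t'}\le2\Lambda_t$. If $\beta_t\ge s_+\theta$, then $t-t_2\ge c'\beta_t$, where $c'>0$ depends on $s_+$. For large $\alpha$ we thus have $(t-t_2)^{-2}\le\Lambda_t$ and $\epsilon^2e^{-c(t-t_2)}\le\eta^2$. Hence
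\[
r_t^2+|v_t|^2\le C(\Lambda_t+\eta^2)+o(1).
\]
Finally, $\E|w_t-e|^2=2r_t$, and by \eqref{eq:risk},
\[
\cR_t=\sum_jb_j^2(1-m_t^j)^2+K(Q_t)-K(m_t^2)+o(1)\le C\big(r_t^2+|v_t|^2\big)+o(1).
\]
This proves item~2. \qed

\subsection{Proof of Corollary~\ref{cor:finite}}

Choose $\alpha$ so that Theorem~\ref{thm:main} gives risk at most $\varepsilon/4$ at $T=\alpha/\delta$, and take $h$ dividing $T$. Couple the $n$ neurons synchronously with $n$ independent solutions of \eqref{eq:mfld}, as in \cite{Sznitman}. Write $\|f\|_N^2=P_Nf^2$.

On $\mathcal E$, the field $g$ is $C$-Lipschitz in $w$ and in the network for the norm $\|\cdot\|_N$. The map $w\mapsto\sigma_w$ is $C$-Lipschitz into both $\|\cdot\|_N$ and $L^2$. The network formed by the independent solutions is within $Cn^{-1/2}$ of $f_t$ in mean square, in both norms.

Let $\Delta B$ be the Brownian increment over one step. The squared norm of an updated neuron before normalization is $1+2\Lambda h+O(h^2)+o(1)$. So one step of the algorithm maps $w$ to
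\[
w+h\big(\Pi_wg(w)-\Lambda w\big)+\sqrt{2\lambda}\,\Delta B
\]
up to an error $Ch^{3/2}+o(1)$ in $\|\cdot\|_2$. The same expansion holds for \eqref{eq:mfld} over an interval of length $h$. By the discrete Gronwall lemma, the final network is within $C_T(n^{-1/2}+h^{1/2})+o(1)$ of $f_T$ in root mean square. The constant $C_T$ does not depend on $d$. Take $n$ large and $h$ small. The risk is bounded, so the exceptional events contribute $o(1)$ to its expectation. \qed

\section{Proof of Theorem~\ref{thm:trap}}\label{app:trap}

Here $J(m)=\frac34K(m)+\frac14K(-m)$. We work on $\mathcal E$.

\paragraph{Step 1: the activation.}
Let $F(m)=J'(m)-mK'(m^2)$. We need $F$ to be positive on $[0,m_\star)$, with a simple zero at some $m_\star\in(0,1)$. We also need
\[
U(m):=K(m_\star m)-J(m)\qquad\text{to satisfy}\qquad U''(m_\star)>0 .
\]
Note that $U'(m_\star)=-F(m_\star)=0$.

For $K(q)=c_1q+q^2+q^3$,
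\[
F(m)=c_1\big(\tfrac12-m\big)+m\big(2+\tfrac32m-2m^2-3m^4\big).
\]
The last factor is concave, positive at $0$ and negative at $1$. It therefore has a unique zero in $(0,1)$, which is simple and larger than $1/2$. When $c_1=0$, the relation $U'(m_\star)=0$ gives $U''(m_\star)=2(1-m_\star^2)>0$. Hence all requirements hold for small $c_1>0$.

These requirements are open in $K\in C^2[-1,1]$, and $K$ depends continuously on $\sigma$ in the Gaussian Sobolev space $H^2$. Smooth compactly supported functions are dense in that space. After centering, we obtain a suitable $\sigma\in C_b^4$ with $b_1b_2\ne0$.

\paragraph{Step 2: a convexity identity.}
Let $f^\circ(x)=\sum_jb_jm_\star^j\,\mathrm{He}_j(\ip ex)/\sqrt{j!}$ and $\cR^\circ=\|f^\circ-f^\star\|_{L^2}^2$. The coefficients of degree two show that $\cR^\circ>0$. We have
\[
\ip{\sigma_w}{f^\circ-f^\star}_{L^2}=U(\ip we),\qquad\ip{f^\circ}{f^\circ-f^\star}_{L^2}=U(m_\star).
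\]
Expanding the square gives
\begin{equation}\label{eq:identity}
\cR_t=\cR^\circ+\|f_t-f^\circ\|_{L^2}^2+2\,\E\big[U(M_t)-U(m_\star)\big],\qquad M_t=\ip{w_t}e .
\end{equation}
Fix $\varrho>0$ such that $I=[m_\star-3\varrho,m_\star+3\varrho]\subset(0,1)$ and $U''>0$ on $I$. Then $U\ge U(m_\star)$ on $I$.

\paragraph{Step 3: entering the trap.}
Let $\varepsilon>0$ be a small constant. The solution of $\dot m=(1-m^2)F(m)$ with $m_0=0$ converges to $m_\star$. Choose $T_0$ at which it is within $\varepsilon$ of $m_\star$.

Equations \eqref{eq:m}--\eqref{eq:v} differ from this system, with $v=0$, by terms of size $C(\Lambda_0+\eta)+C_{T_0}d^{-1/2}$. Take $\Lambda_0$, $\eta$ and $1/d$ small in terms of $\varepsilon$ and $T_0$. Gronwall's lemma and Lemma~\ref{lem:mean} then give
\begin{equation}\label{eq:enter}
|\cR_{T_0}-\cR^\circ|\le C\varepsilon,\qquad\mathbb P\big(|M_{T_0}-m_\star|>\varrho\big)\le\varepsilon .
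\end{equation}

Because $\lambda_t$ is nonincreasing and $\Ent\ge0$, the free energy $\frac12P_N(Y-f_t)^2+\lambda_t\Ent(\varphi_t)$ is nonincreasing. The Fokker--Planck equation also gives
\[
\frac d{dt}\Ent(\varphi_t)\le-\int\mathrm{div}_{S^{d-1}}\big(\Pi_wg_t(w)\big)\,d\varphi_t(w)\le Cd .
\]
So $\lambda_t\Ent(\varphi_t)\le C\Lambda_0T_0\le\varepsilon$ for $t\le T_0$. Together with \eqref{eq:lossdev} and \eqref{eq:enter}, this yields
\begin{equation}\label{eq:mono}
\cR_t\ge\cR^\circ-C\varepsilon\quad(t\le T_0),\qquad\cR_t\le\cR^\circ+C\varepsilon\quad(t\ge T_0).
\end{equation}

\paragraph{Step 4: remaining in the trap.}
By \eqref{eq:identity} and \eqref{eq:mono}, there is $C_1$, independent of $\varepsilon$, such that for $t\ge T_0$,
\begin{equation}\label{eq:close}
\mathbb P(M_t\notin I)\le2\varepsilon\quad\Longrightarrow\quad\|f_t-f^\circ\|_{L^2}^2\le C_1\varepsilon\ \text{ and }\ \cR_t\ge\cR^\circ-C_1\varepsilon .
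\end{equation}
Let $t^*$ be the first time after $T_0$ at which $\|f_t-f^\circ\|_{L^2}^2=2C_1\varepsilon$. On $[T_0,t^*]$, the process $M_t$ has drift
\[
-(1-M_t^2)\,U'(M_t)+O(\sqrt\varepsilon)
\]
and quadratic variation at most $2\lambda_0\,dt$. For small $\varepsilon$, the drift points toward $m_\star$ with size at least $c$ whenever $\varrho\le|M_t-m_\star|\le3\varrho$.

If $\lambda_0=0$, a neuron that is within $\varrho$ of $m_\star$ at time $T_0$ therefore cannot leave $I$ before $t^*$. If $\lambda_0>0$, apply It\^o's formula to $\exp(\gamma(M_t-m_\star)^2/\lambda_0)$ with a small constant $\gamma$. For small $\lambda_0$, its drift is nonpositive when $\varrho\le|M_t-m_\star|\le3\varrho$. It is at most $C\lambda_0^{-1}e^{\gamma\varrho^2/\lambda_0}$ when $|M_t-m_\star|\le\varrho$. By optional stopping, such a neuron leaves $I$ before $t\wedge t^*$ with probability at most
\[
(1+Ct/\lambda_0)\,e^{-8\gamma\varrho^2/\lambda_0}.
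\]
This is at most $\varepsilon$ for $t\le e^{c/\lambda_0}$, if $c$ is small.

With \eqref{eq:enter}, the hypothesis of \eqref{eq:close} thus holds up to time $t^*\wedge e^{c/\lambda_0}$. Its conclusion and the continuity of $t\mapsto f_t$ rule out a finite $t^*\le e^{c/\lambda_0}$. For small $\varepsilon$, \eqref{eq:mono} and \eqref{eq:close} give $\cR_t\ge\cR^\circ/2$ for all $t\le e^{c/\lambda_0}$. \qed

\end{document}
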